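# Exact thermal correlators at null infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study thermal Carrollian correlators beyond perturbation theory. For any local scalar operator in a homogeneous, isotropic and clustering equilibrium state, we determine the correlators of its time derivative at null infinity for every number of points. On a large sphere they converge to Gaussian correlators, whose propagator is given by the exact bulk spectral function at zero transverse momentum. When the fields are sent to past or future null infinity independently, the limit exists in the mean. It equals the free-field answer with each propagator multiplied by an even polynomial in the frequency. We assume neither quasi-particles nor a rate of clustering. The magnetic branch is fixed by the static correlator and can be finite and non-zero. In massless $\Phi^4$ theory we also obtain the four-point correlators of all types at one loop and arbitrary angles, and show that those supported on a single boundary vanish to all orders.

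## 1 Introduction

In 1962, Bondi, van der Burg, Metzner and Sachs showed how radiation is recorded at null infinity [1, 2]. Their boundary data have since become the operators of Carrollian holography [3, 4], in which massless scattering amplitudes are read as correlators on $\mathcal I^\pm$ [5, 6]. In the vacuum, these correlators have been computed at loop level [6, 7], and the two-point function has been related to the Källén-Lehmann representation [8, 9]. Since AdS black holes correspond to thermal boundary states [10], it is natural to ask what a thermal state looks like at null infinity.

Long and Xiao [11] derived real-time Feynman rules for thermal Carrollian correlators of a massless scalar. They found the free propagators and evaluated the tree-level four-point correlators of $\Phi^4$ theory for a special family of directions. They asked whether loops generate a connected correlator with all points on $\mathcal I^+$, whether the flux algebra of [12] survives, and whether a magnetic branch can exist at finite temperature. Later work has treated thermal states of free Carrollian theories [13] and linear perturbations of black holes [14]. We know of no result for thermal correlators at null infinity beyond tree level.

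In this paper, we will determine these correlators exactly, for any number of points and any local theory in equilibrium. The main results are (4.1) and (4.8). The first says that the time derivative of the field becomes Gaussian on a large sphere, with a propagator that contains the whole bulk spectral function. The second gives the correlators of every type $(m,N-m)$, meaning $m$ points on $\mathcal I^+$ and $N-m$ points on $\mathcal I^-$. We will also answer the three questions above and extend the four-point calculation to one loop.

Several ingredients come from earlier work. Caron-Huot and Moore [15] showed that a thermal correlator depends only exponentially weakly on the time of an isolated operator; see also [16]. We turn their observation into a central limit theorem, which differs from those of [17, 18] in needing no decay rate. Averaging along the light cone goes back to Buchholz's scattering theory in the vacuum [19].

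The closest precursor of (4.8) is the theorem of Narnhofer, Requardt and Thirring [20]. It states that thermal quasi-particles with a sharp dispersion law and sufficiently decaying correlations are quasi-free and do not scatter. Our mechanism for identifying the incoming and outgoing fields is theirs. However, (4.1) also covers fields with a purely continuous spectrum, and (4.8) needs no decay rate and fixes the form of the propagator.

The paper is organized as follows. In section 2, we state the assumptions and define the boundary fields. In section 3, we derive the exact propagators and the magnetic branch. The higher-point correlators are found in section 4. Section 5 treats loop corrections in $\Phi^4$ theory, and section 6 discusses the scope of the results. Appendix A proves two uniform bounds, and Appendix B evaluates the thermal bubble.

## 2 Equilibrium states

Let $\Phi$ be a hermitian scalar operator in four-dimensional Minkowski spacetime, elementary or composite, with $\langle\Phi\rangle_\beta=0$. The temperature $T=\beta^{-1}$ is positive. We write $X,Y$ for polynomials in smeared fields, and $\|X\|=\langle X^\dagger X\rangle_\beta^{1/2}$. We make the standard assumptions on a pure thermal phase [21, 22].

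- **Positivity and symmetry.** The correlators are tempered distributions, define a positive state, and are invariant under translations and rotations.
- **Locality.** The fields commute at spacelike separation.
- **KMS symmetry.** The function $F(t)=\langle X(t)Y\rangle_\beta$ extends to a bounded continuous function on $-\beta\le\mathrm{Im}\,t\le0$, analytic in the interior, with
$$F(t-i\beta)=\langle YX(t)\rangle_\beta.\tag{2.1}$$
- **Clustering.** $\langle X(\boldsymbol x)Y\rangle_\beta\to\langle X\rangle_\beta\langle Y\rangle_\beta$ as $|\boldsymbol x|\to\infty$, at any rate.

To work with smooth functions, we set $\phi=\eta*\Phi$. Here $\eta$ is real, smooth, rotation invariant and compactly supported, with unit integral. There is then a length $a$ such that
$$[\phi(x),\phi(y)]=0\quad\text{for}\quad|\boldsymbol x-\boldsymbol y|>|x^0-y^0|+a.\tag{2.2}$$
The smearing will appear in the results only as a factor $|\hat\eta|^2$ in the propagator, which can be removed at the end.

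Let $\boldsymbol\ell$ be the unit vector in the direction $\Omega$, and let $\ell^\mu=(1,\boldsymbol\ell)$. For a radius $R$ of either sign and a smooth function $f$ on the sphere, define
$$\Sigma_R(u,\Omega)=R\,\phi(u+R,R\boldsymbol\ell),\qquad A_R(u,f)=\int d\Omega\,f(\Omega)\,\partial_u\Sigma_R(u,\Omega).\tag{2.3}$$
In the notation of [11], the limit $R\to+\infty$ is the field $\Sigma(u,\Omega)$ on $\mathcal I^+$. The limit $R\to-\infty$ is $-\Sigma^{(-)}(u,\Omega^{\rm P})$ on $\mathcal I^-$, where $\Omega^{\rm P}$ is the antipodal point. As in [11], the time derivative removes the zero mode.

Below, $C$ and $\kappa$ denote constants that may depend on the state, the number of points and the test functions, but not on positions or radii.

## 3 Propagators

### 3.1 KMS symmetry at spacelike separation

Consider points $x_j=(t_j,\boldsymbol x_j)$ with $|t_j|\le\tau$, and let
$$W=\langle\dot\phi(x_1)\cdots\dot\phi(x_N)\rangle_\beta.$$
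In Appendix A we show that, uniformly in the spatial positions,
$$\|\dot\phi(x_1)\cdots\dot\phi(x_N)\|\le C(1+\tau)^\kappa.\tag{3.1}$$
We now put the observation of [15] in the form we need.

Suppose that $\boldsymbol x_j$ is at a distance at least $d$ from all the other points. Let $Y$ be the product of the other fields in their original order, and define
$$F(t)=\langle\phi(t_j+t,\boldsymbol x_j)Y\rangle_\beta,\qquad\theta=d-2\tau-a.$$
For real $|t|<\theta$, the displayed field commutes with every factor of $Y$. If $\theta>0$, it follows that $W=F'(0)$, and (2.1) gives $F(t-i\beta)=F(t)$ on this interval. Hence $F$ extends analytically to $|\mathrm{Re}\,t|<\theta$ with period $i\beta$.

By the Cauchy-Schwarz inequality and the three-lines theorem, $F$ is bounded by $M=\|\phi\|\max(\|Y\|,\|Y^\dagger\|)$. Cauchy's estimate on the cylinder then gives
$$F(t)=\sum_{l\in\mathbb Z}c_l\,e^{2\pi lt/\beta},\qquad|c_l|\le Me^{-2\pi|l|\theta/\beta}.\tag{3.2}$$
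The term $c_0$ drops out of $F'(0)$. Using (3.2) for $\theta\ge\beta$ and (3.1) otherwise, we find
$$|W|\le C(1+\tau)^\kappa\min\big(1,e^{-2\pi(d-2\tau)/\beta}\big),\qquad d=\max_j\min_{i\ne j}|\boldsymbol x_i-\boldsymbol x_j|.\tag{3.3}$$
Thus a single isolated point suppresses the correlator exponentially, even when static correlations have long range.

### 3.2 Boundary-to-boundary propagator

The exact spectral function is defined by
$$\langle[\Phi(x),\Phi(0)]\rangle_\beta=\int\frac{d\omega\,d^3k}{(2\pi)^4}\,\rho(\omega,k)\,e^{-i\omega t+i\boldsymbol k\cdot\boldsymbol x}.$$
Here $k=|\boldsymbol k|$, and we extend $\rho$ evenly to negative $k$. With $n(\omega)=1/(e^{\beta\omega}-1)$, KMS symmetry gives
$$\langle\dot\phi(x)\dot\phi(0)\rangle_\beta=\int\frac{d^3k}{(2\pi)^3}\int\mu_k(d\omega)\,e^{-i\omega t+i\boldsymbol k\cdot\boldsymbol x},\qquad\mu_k(d\omega)=\frac{d\omega}{2\pi}\,\omega^2(1+n(\omega))\,\rho\,|\hat\eta|^2.\tag{3.4}$$

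The bound (3.3) also holds for spatial derivatives, so the left-hand side is a Schwartz function of $\boldsymbol x$. Its Fourier transform at fixed $\boldsymbol k$ is continuous and positive definite in $t$. Therefore $\mu_k$ is a finite positive measure for every $k$, and its total mass is bounded and decreases rapidly with $k$.

Integrating over the plane $\boldsymbol y\perp\boldsymbol\ell$, we define
$$K(u,s)=\int d^2y\,\langle\dot\phi(u+s,s\boldsymbol\ell+\boldsymbol y)\dot\phi(0)\rangle_\beta=\int_{-\infty}^\infty\frac{dk}{2\pi}\int\mu_k(d\omega)\,e^{-i\omega u+i(k-\omega)s}.\tag{3.5}$$
We will see that this is the propagator between two boundary fields whose radii differ by $s$. For a free massless field, after removing $\eta$,
$$K(u,s)=\int\frac{d\omega}{4\pi}\,\omega(1+n(\omega))\,e^{-i\omega u}\big(1+e^{-2i\omega s}\big).$$
The first term is the propagator of [11]. The second describes incoming thermal radiation crossing the sphere. Radius-dependent terms of this kind were also noted in [14].

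**The light-cone part.** Average (3.5) over an interval of $s$ whose length tends to infinity. By dominated convergence, only the line $k=\omega$ survives. Write the part of $\rho$ concentrated on the light cone as
$$2\pi Z(\omega)\,\mathrm{sgn}(\omega)\,\delta(\omega^2-k^2).$$
The function $Z$ is even and non-negative, and may be zero. The average of $K$ tends to
$$K_\infty(u)=\int\frac{d\omega}{4\pi}\,\omega(1+n(\omega))\,Z(\omega)\,|\hat\eta(\omega,\omega)|^2e^{-i\omega u}.\tag{3.6}$$

Without boost invariance, $Z$ might seem arbitrary, but locality constrains it strongly. The difference $K(u,s)-K(-u,-s)$ is an integrated commutator, so it vanishes for $|s|>|u+s|+a$. When $u<-a$, this inequality holds for all large positive $s$. When $u>a$, it holds for all large negative $s$. The averages over $[0,\Delta]$ and $[-\Delta,0]$ have the same limit, and therefore
$$K_\infty(u)-K_\infty(-u)=\int\frac{d\omega}{4\pi}\,\omega Z(\omega)\,|\hat\eta|^2e^{-i\omega u}=0\quad\text{for}\quad|u|>a.$$
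Now scale $\eta$ down to a delta function, so that $a\to0$. The measure $\omega Z(\omega)d\omega$ is tempered because $\rho$ is, and its Fourier transform is supported at $u=0$. We conclude that
$$\boxed{Z(\omega)\ \text{is an even, non-negative polynomial.}}\tag{3.7}$$

Nothing more can be said in general. Every such polynomial equals $|q(-i\omega)|^2$ for a real polynomial $q$, and is realized by applying $q(\partial_t)$ to a free massless field.

Two consequences are useful. First, if the light cone carries no delta function over some interval of momenta, then $Z$ vanishes at all momenta. Second, suppose that $\Phi$ obeys the canonical sum rule $\int\frac{d\omega}{2\pi}\omega\rho=1$. The light cone contributes $Z(k)$ to this positive integral, so $Z$ is a constant between $0$ and $1$.

### 3.3 Magnetic branch

We now keep the zero mode. Apply (3.2) to the two-point function of $\phi$. The coefficient $c_0$ is the static correlator
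$$G_0(|\boldsymbol x|)=\frac1\beta\int_0^\beta d\sigma\,\langle\phi(-i\sigma,\boldsymbol x)\phi(0)\rangle_\beta.$$
For distinct directions separated by an angle $\gamma$, we obtain
$$\langle\Sigma_r(u,\Omega)\Sigma_r(u',\Omega')\rangle_\beta=r^2G_0\big(r\sqrt{2-2\cos\gamma}\big)+\text{exponentially small terms}.$$
The limit $r\to\infty$ is finite exactly when $x^2G_0(x)$ has a finite limit, and in that case
$$\lim_{r\to\infty}\langle\Sigma_r(u,\Omega)\Sigma_r(u',\Omega')\rangle_\beta=\frac{C_B}{1-\cos\gamma},\qquad C_B=\frac12\lim_{x\to\infty}x^2G_0(x).\tag{3.8}$$
A finite magnetic branch therefore has the vacuum angular dependence, although boosts are broken.

For a screened field, $C_B=0$. For a free massless field, $G_0\sim T/(4\pi x)$, which gives a linear divergence, as found in [11]. For the Wick square of that field, $G_0\sim2(T/4\pi x)^2$, and
$$C_B=\frac{T^2}{16\pi^2}.$$
This is a finite magnetic branch of purely thermal origin.

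## 4 Correlators

### 4.1 Type $(N,0)$ on a large sphere

Place the fields at radii $R_j=r+s_j$, with fixed offsets $s_j$. We will prove that
$$\boxed{\lim_{r\to\pm\infty}\Big\langle\prod_{j=1}^NA_{r+s_j}(u_j,f_j)\Big\rangle_\beta=\sum_{\text{pairings}}\ \prod_{(i<j)}K(u_i-u_j,s_i-s_j)\int d\Omega\,f_if_j.}\tag{4.1}$$
The factors on the left are ordered by $j$, and the right-hand side is zero for odd $N$.

After a common time translation, the correlator is
$$\int\prod_j\big(R_jf_j(\Omega_j)\,d\Omega_j\big)\;W,\qquad x_j=(u_j+s_j,R_j\boldsymbol\ell_j).\tag{4.2}$$
Set $\tau=\max_j(|u_j|+|s_j|)$ and take $|r|\ge\max(1,|s_1|,\dots,|s_N|)$, so that $|R_j|\le2|r|$.

**Isolated points.** Define
$$h=|r|\max_j\min_{i\ne j}|\boldsymbol\ell_i-\boldsymbol\ell_j|.$$
The distance in (3.3) satisfies $d\ge h-2\tau$. Given $D>0$, link two directions whenever $|r||\boldsymbol\ell_i-\boldsymbol\ell_j|\le D$.

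If the resulting graph has $c$ components, it has a spanning forest with $N-c$ edges. Each edge confines one direction to a cap. These configurations therefore have angular volume at most
$$C\min(1,D/|r|)^{2(N-c)}.\tag{4.3}$$
When $h\le D$, no component is a single point. Then $c\le N/2$, and $|r|^N$ times the volume is at most $CD^N$.

By (3.3), the shell $l\le h<l+1$ thus contributes to (4.2) at most
$$C(1+\tau)^\kappa(l+1)^N\min\big(1,e^{-2\pi(l-4\tau)/\beta}\big).$$
Summing over $l$ and enlarging $\kappa$ gives
$$\Big|\Big\langle\prod_jA_{r+s_j}(u_j,f_j)\Big\rangle_\beta\Big|\le C(1+\tau)^\kappa.\tag{4.4}$$
The same sum shows that the region $h>D$ contributes an amount which tends to zero as $D\to\infty$, uniformly in $r$.

**Large clusters.** Fix $D>4\tau+a$ and consider the region $h\le D$. By (3.1) and (4.3), configurations with $c<N/2$ contribute
$$O(|r|^{2c-N})=O(1/|r|).$$
This proves (4.1) for odd $N$. For even $N$, only configurations of $N/2$ separate pairs remain.

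**Pairs.** Different pairs commute by (2.2). We may therefore bring the two members of each pair together without changing their relative order. We then integrate over the positions of the pairs independently. The added configurations have $c<N/2$, so they cost only $O(1/|r|)$. The result is a sum over pairings of $\langle\prod Q_{ij}\rangle_\beta$, where
$$Q_{ij}=R_iR_j\int_{|r||\boldsymbol\ell_i-\boldsymbol\ell_j|\le D}d\Omega_i\,d\Omega_j\,f_i(\Omega_i)f_j(\Omega_j)\,\dot\phi(x_i)\dot\phi(x_j).$$
The measure in this integral has total weight at most $CD^2$. By (3.1), every product of the $Q_{ij}$ and their adjoints has bounded norm.

Use tangent coordinates $\boldsymbol y$ on the cap, so that $r(\boldsymbol\ell_i-\boldsymbol\ell_j)\to\boldsymbol y$ and $r^2d\Omega_i\to d^2y$. The pair of fields is the translate by $r\boldsymbol\ell_j$ of an operator which converges, in the norm $\|\cdot\|$, to
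$$\dot\phi(u_i+s_i,s_i\boldsymbol\ell_j+\boldsymbol y)\,\dot\phi(u_j+s_j,s_j\boldsymbol\ell_j).$$

The variance of $Q_{ij}$ is a double integral of the connected correlator of two such pairs. For almost every two directions, the pairs move infinitely far apart. Clustering and dominated convergence then give
$$\|Q_{ij}-\langle Q_{ij}\rangle_\beta\|\to0.$$
By the Cauchy-Schwarz inequality, we can replace the rightmost $Q_{ij}$ by its expectation value, then the next one, and so on.

Finally, $\langle Q_{ij}\rangle_\beta$ tends to $\int d\Omega\,f_if_j$ times the integral (3.5) restricted to $|\boldsymbol y|\le D$. Sending $D\to\infty$ proves (4.1).

### 4.2 Type $(m,N-m)$

In [11], each field is sent to its boundary separately. Since $K$ can oscillate in $s$, we take these limits in the mean. Choose functions $\varphi_j(u)$ whose Fourier transforms $\hat\varphi_j(\omega)=\int du\,e^{i\omega u}\varphi_j(u)$ are smooth and compactly supported. Set
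$$A_{j,R}=\int du\,\varphi_j(u)A_R(u,f_j),\qquad\bar A_{j,I}=\frac1{|I|}\int_IdR\,A_{j,R}.$$
We write $I\to\infty$ when both the length of the interval $I$ and its distance from the origin diverge. The interval may lie on either half-axis.

For these test functions, (2.1) becomes a cyclic property. A factor can be moved from the left end of a correlator to the right end, at the price of replacing $\varphi(u)$ by $\varphi(u-i\beta)$. This function belongs to the same class, and the move can be reversed. In Appendix A we combine this property with (4.4) to show that
$$\big|\langle A_{1,R_1}\cdots A_{N,R_N}\rangle_\beta\big|\le C\quad\text{for all}\quad|R_j|\ge1.\tag{4.5}$$
The radii here are unrelated and may have any signs.

**A single field.** Let $|\beta\rangle$ be the vector representing the state. The vector $A_{j,R}|\beta\rangle$ is obtained from $\dot\phi(0)|\beta\rangle$ by applying the following function of the translation generators:
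$$g_R(\omega,\boldsymbol k)=\hat\varphi_j(\omega)\,e^{i\omega R}R\int d\Omega\,f_j(\Omega)\,e^{-iR\boldsymbol k\cdot\boldsymbol\ell}.$$
Let $\bar f(z)$ be the azimuthal integral of $f_j$ around $\hat{\boldsymbol k}$ at $\hat{\boldsymbol k}\cdot\boldsymbol\ell=z$. Its derivative is bounded, uniformly in $\hat{\boldsymbol k}$. Integration by parts gives
$$g_R=\frac{i\hat\varphi_j(\omega)}k\Big[2\pi f_j(\hat{\boldsymbol k})e^{i(\omega-k)R}-2\pi f_j(-\hat{\boldsymbol k})e^{i(\omega+k)R}-e^{i\omega R}\int_{-1}^1dz\,\bar f'(z)e^{-iRkz}\Big].$$

The last term tends to zero by the Riemann-Lebesgue lemma. The averages of the first two tend to zero unless $\omega=\pm k$. Moreover, $|g_R|\le C/k$, and this bound is square integrable for the spectral measure $d^3k\,\mu_k(d\omega)$. Dominated convergence gives the strong limit
$$\bar A_{j,I}|\beta\rangle\ \longrightarrow\ \frac{2\pi i}\omega\,\hat\varphi_j(\omega)\,f_j(\boldsymbol k/\omega)\,\mathbf 1_{\{\omega^2=k^2\ne0\}}\,\dot\phi(0)|\beta\rangle.\tag{4.6}$$
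The limit is the same on both half-axes.

**Products.** We now change one interval $I$ to another interval $J$ inside a correlator. Let $X$ and $Y$ be the products of averaged fields to the left and right. Move $Y$ to the left end by the cyclic property, and apply the Cauchy-Schwarz inequality and (4.5). This gives
$$\big|\langle X(\bar A_{j,I}-\bar A_{j,J})Y\rangle_\beta\big|\le C\,\|\bar A_{j,I}-\bar A_{j,J}\|.\tag{4.7}$$
By (4.6), the right-hand side tends to zero as $I,J\to\infty$, uniformly in the other intervals. Hence the joint limit of the correlator exists, and it does not depend on the half-axes or on the relative rates.

To evaluate it, take every interval to be $[r,r+\Delta]$ and send $r\to\infty$ first. Equation (4.1) applies under the $u$ and $s$ integrals because of (4.4). As $\Delta\to\infty$, each averaged propagator tends to (3.6). We arrive at
$$\boxed{\lim_{I_1,\dots,I_N\to\infty}\Big\langle\prod_{j=1}^N\bar A_{j,I_j}\Big\rangle_\beta=\sum_{\text{pairings}}\ \prod_{(i<j)}\int du\,du'\,\varphi_i(u)\varphi_j(u')K_\infty(u-u')\int d\Omega\,f_if_j.}\tag{4.8}$$
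After removing $\eta$, the boundary fields satisfy
$$\langle\dot\Sigma(u,\Omega)\dot\Sigma(u',\Omega')\rangle_\beta=Z(i\partial_u)\left[-\frac{\pi}{4\beta^2\sinh^2\frac{\pi(u-u'-i\epsilon)}\beta}\right]\delta(\Omega-\Omega'),\qquad\dot\Sigma^{(-)}(u,\Omega^{\rm P})=-\dot\Sigma(u,\Omega).\tag{4.9}$$
The second equation holds inside all boundary correlators. All connected correlators with $N\ge3$ vanish, for every type and every operator ordering.

If the iterated limits of these smeared correlators exist without averaging, as the prescription of [11] requires, then (4.5) and bounded convergence show that they equal (4.8). The cyclic property is essential to the argument. It is absent in the vacuum, where Carrollian amplitudes are non-trivial.

## 5 Loop corrections

We now return to massless $\lambda\Phi^4/4!$ theory and to the prescription of [11], in which free external legs are attached to amputated graphs. This section does not rely on the assumptions of section 2.

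### 5.1 Feynman rules

Put $\Xi(u,\Omega)=-\Sigma^{(-)}(u,\Omega^{\rm P})$ and use the Schwinger-Keldysh contour. Vertices of types 1 and 2 carry $-i\lambda$ and $+i\lambda$. The propagators $G_{11}$ and $G_{22}$ are time ordered and anti-time ordered, while $G_{12}=G^<$ and $G_{21}=G^>$.

Assign to each leg an outgoing momentum $p_j=\omega_j\ell_j$, with $\omega_j$ of either sign. After a time derivative, each bulk-to-boundary propagator of [11] takes the form
$$-\frac1{8\pi^2}\int d\omega\,\omega\,n(\omega)\,w\,e^{-i\omega(u+\ell\cdot x)}.$$
The weight is $w=e^{\beta\omega}$ for a leg from $\mathcal I^+$ ending on a vertex of type 1. In all other cases $w=1$. Therefore the connected correlator of $m$ fields $\dot\Sigma$ and $N-m$ fields $\dot\Xi$ is
$$\mathcal C^{(m,N-m)}=\int\prod_j\Big(-\frac{\omega_jn(\omega_j)}{8\pi^2}e^{-i\omega_ju_j}d\omega_j\Big)(2\pi)^4\delta^{(4)}\Big(\sum_jp_j\Big)\,i\mathcal V,\tag{5.1}$$
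where $i\mathcal V$ is the sum of connected amputated graphs with these weights.

### 5.2 Types $(N,0)$ and $(0,N)$

Consider a graph with all legs on $\mathcal I^+$. By energy conservation, the sum of the $\omega_j$ attached to vertices of type 1 equals the energy entering those vertices through the lines $G_{12}$. Since $e^{\beta q^0}G^<(q)=G^>(q)$, the weights can be absorbed into those lines. Each line from a vertex $x$ of type 1 to a vertex $y$ of type 2 then becomes $G^>(x-y)$. The external legs no longer depend on the vertex types.

Now let $x$ be the earliest vertex. A line joining it to a vertex $y$ of type 1 is $G^>(y-x)$, whichever type $x$ has. A line joining it to a vertex $y$ of type 2 is $G^>(x-y)$, again for both types of $x$. Changing the type of $x$ thus changes only the sign of its coupling, and the sum cancels.

For type $(0,N)$ all weights are already one, and the latest vertex gives the cancellation. Consequently,
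$$\mathcal C^{(N,0)}=\mathcal C^{(0,N)}=0\quad\text{for }N\ge3,\text{ at every loop order}.\tag{5.2}$$
This holds graph by graph, in any regularization that preserves energy conservation, the time orderings and the KMS relation. It is the boundary form of the known vanishing of vertices with only retarded or only advanced legs [23, 24, 25]. In particular, the one-loop $(4,0)$ correlator, which was expected in [11] not to vanish, is zero.

### 5.3 Four-point correlators

Let $E=\sum_{j\le m}\omega_j$. At tree level, $\mathcal V=-\lambda(e^{\beta E}-1)$. At one loop we need the retarded bubble
$$\Pi_R(P)=i\int d^4x\,\theta(t)\,e^{-iP\cdot x}\big[G^>(x)^2-G^<(x)^2\big].$$
Appendix B gives, in the $\overline{\rm MS}$ scheme with scale $\bar\mu$,
$$\Pi_R(P)=\frac1{16\pi^2}\Big[2-\log\frac{k^2-(P^0+i0)^2}{\bar\mu^2}\Big]+\frac T{4\pi ik}\big[J(z_+)-J(z_-)\big].\tag{5.3}$$
Here $k=|\boldsymbol P|$ and
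$$z_\pm=-\frac{i(P^0+i0\pm k)}{4\pi T},\qquad J(z)=\log\Gamma(z)-\big(z-\tfrac12\big)\log z+z-\tfrac12\log2\pi.$$

With $\Pi_A(P)=\Pi_R(-P)$, the four contour components of the bubble are
$$\Pi_{12}=-in(P^0)(\Pi_R-\Pi_A),\quad\Pi_{21}=e^{\beta P^0}\Pi_{12},\quad\Pi_{11}=\Pi_{12}-i\Pi_R,\quad\Pi_{22}=\Pi_{12}+i\Pi_A.$$
Split the legs into pairs $S$ and $\bar S$, with $P=\sum_{j\in S}p_j$. Let $w_S$ be the product of $e^{\beta\omega_j}$ over the legs of $S$ that lie on $\mathcal I^+$. This channel contributes to $i\mathcal V$ the amount
$$-\frac{\lambda^2}2\big(w_Sw_{\bar S}\Pi_{11}-w_S\Pi_{12}-w_{\bar S}\Pi_{21}+\Pi_{22}\big).$$
Substituting the components and summing the three channels, we find
$$\mathcal V=-\lambda(e^{\beta E}-1)+\frac{\lambda^2}2\sum_{|S|=2}(w_S-1)\big[1+(1+n(P^0))(w_{\bar S}-1)\big]\Pi_R(P)+O(\lambda^3).\tag{5.4}$$
The sum runs over all six pairs $S$. For type $(4,0)$, $w_{\bar S}=e^{-\beta P^0}$ and the square bracket vanishes, in agreement with (5.2).

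For the remaining types, write $\mathcal V=(e^{\beta E}-1)\mathcal M$, $n_i=n(\omega_i)$, $n_{ij}=n(\omega_i+\omega_j)$ and $\Pi^{ij}=\Pi_R(p_i+p_j)$. Through order $\lambda^2$,
$$\begin{aligned}
\mathcal M^{(1,3)}&=-\lambda+\frac{\lambda^2}2\big(\Pi^{12}+\Pi^{13}+\Pi^{14}\big),\\
\mathcal M^{(3,1)}&=-\lambda+\frac{\lambda^2}2\big(\Pi^{12}+\Pi^{13}+\Pi^{23}\big),\\
\mathcal M^{(2,2)}&=-\lambda+\frac{\lambda^2}2\Big[\Pi^{12}+\sum_{j=3,4}\frac{(1+n_2+n_{1j})\Pi^{1j}+(1+n_1+n_{2j})\Pi^{2j}}{1+n_1+n_2}\Big].
\end{aligned}\tag{5.5}$$
If the bare mass is tuned to cancel the thermal tadpole, there are no other connected graphs at this order.

**Arbitrary angles.** Take four distinct directions, and let $L$ be the matrix with columns $\ell_j^\mu$. When $\det L=0$, its rank is three and its kernel is spanned by a real vector $\alpha$. Away from the origin of frequency space, the singular value decomposition gives
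$$\int d^4\omega\,\delta^{(4)}(L\omega)\,F(\omega_j)=\delta(\det L)\int_{-\infty}^\infty\frac{d\omega}{|\omega|}F(\alpha_j\omega).$$
With $\omega_j=\alpha_j\omega$ and $\chi=\sum_j\alpha_ju_j$, the correlators become
$$\mathcal C^{(m,4-m)}=\frac{i\,\delta(\det L)}{(4\pi)^4}\int_{-\infty}^\infty\frac{d\omega}{|\omega|}\,e^{-i\omega\chi}\prod_{j=1}^4\big(\omega_jn(\omega_j)\big)\,(e^{\beta E}-1)\,\mathcal M^{(m,4-m)}.\tag{5.6}$$
The one-loop integrand is $O(1/|\omega|)$ at the origin, so at that order (5.6) is understood on test functions whose spectrum avoids zero frequency.

The Jacobian in [11] is written as $1/\omega$, without the modulus. This matters at finite temperature, where both signs of $\omega$ occur. Restoring the modulus reverses the sign of the negative-frequency terms. The leading high-temperature term at tree level is then
$$\mathcal C^{(m,4-m)}\simeq-\frac{2\lambda T^3}{(4\pi)^4}\,\delta(\det L)\Big(\sum_{j\le m}\alpha_j\Big)\,\mathrm P\frac1\chi,$$
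in place of a term proportional to $\delta(\chi)$. It is real, as the classical limit of a correlator of hermitian fields must be.

## 6 Discussion

We have found the thermal correlators of $\dot\Sigma$ at null infinity for an arbitrary local theory in a pure homogeneous phase. They are Gaussian on a large sphere, and they reduce to the polynomial $Z$ when the legs are taken to infinity independently. We have also extended the perturbative four-point correlators to one loop. Several points merit comment.

- **Order of limits.** The correlator (5.6) is non-zero, while its exact counterpart in (4.8) vanishes. The expansion in the coupling therefore cannot be interchanged with the limit to null infinity. A thermal mass $m_T$ illustrates the mechanism. It inserts approximately $e^{-im_T^2s/2\omega}$ into the outgoing part of (3.5). Each order in $m_T^2$ grows with $s$, although the full expression has zero mean. We accordingly expect (5.6) to describe radii that are large compared with the wavelength but small compared with the dephasing and damping lengths. We have not proved an error estimate in this window.

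- **Flux algebra.** By (4.8) and (4.9), the boundary commutator is the c-number $\frac i2Z(i\partial_u)\delta'(u-u')\delta(\Omega-\Omega')$. If $Z$ is a positive constant, $\dot\Sigma/\sqrt Z$ is exactly the free boundary field, so the flux algebra of [12] receives no correction. If $Z=0$, the averaged boundary field vanishes. The thermal mass and damping rate of $\Phi^4$ theory [26] indicate the second case, but this is only perturbative evidence.

- **Pole structure.** The propagator $K$ is non-trivial even when $Z=0$. Fourier inversion of (3.5) recovers $\rho(\omega,k)$ at all frequencies and momenta. Thermal masses, widths and hydrodynamic poles can thus be read from the boundary, provided the relative radius $s$ is retained.

- **Scope.** The assumptions of section 2 hold for thermal generalized free fields with local commutators and for the Wick powers of a free field. They are expected to hold for gauge-invariant scalars in asymptotically free or conformal gauge theories. They have not been established for an interacting four-dimensional Lagrangian theory, and we do not assume them for $\Phi^4$. We have also not shown that mixed correlators converge without the radial average.

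- **Black holes.** Equation (4.6) uses spatial translation invariance, which a black hole breaks. Our result therefore does not exclude scattering from $\mathcal I^-$ to $\mathcal I^+$ in the Hartle-Hawking state. The proof of (4.1) only probes a large sphere, and it would be interesting to extend it to that setting.

## Appendix A: Uniform bounds

**Proof of (3.1).** Link two points if their spatial distance is at most $2\tau+a$. By locality, the product of fields can be written as $X_1\cdots X_c$, with one factor for each connected component. Different factors commute with each other and with each other's adjoints.

After a translation, each $X_i$ lies in a region of size $O(N(\tau+a))$. Temperedness therefore bounds each moment of $P_i=X_i^\dagger X_i$ by a polynomial in $\tau$. The squared norm of the product is
$$\langle P_1\cdots P_c\rangle_\beta\le\langle P_1^2\rangle_\beta^{1/2}\langle P_2^2\cdots P_c^2\rangle_\beta^{1/2}.$$
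Iterating this inequality leaves only moments of the individual $P_i$, which proves (3.1).

**Proof of (4.5).** The argument is an elementary analogue of the Hölder inequality for KMS states [27]. Call a product of fields at one radius a block. We show by induction on $b$ that any product of $b$ blocks, with any fixed test functions, has an expectation value bounded uniformly in the $b$ radii.

For $b=1$, integrate (4.4), with all $s_j=0$, against the rapidly decreasing functions $\varphi_j$.

For $b\ge2$, write the product as $XY$, where $X$ consists of the first $l=\lceil b/2\rceil$ blocks. Then
$$|\langle XY\rangle_\beta|^2\le\langle XX^\dagger\rangle_\beta\langle Y^\dagger Y\rangle_\beta.$$
In $XX^\dagger$, the two central blocks have the same radius and merge. For $l\ge2$, the cyclic property also merges the two outer blocks, changing only their test functions. This leaves $\max(1,2l-2)<b$ blocks. The same reasoning applies to $Y^\dagger Y$, which completes the induction.

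## Appendix B: Thermal bubble

Closed forms for free thermal bubbles in terms of Gamma functions and their derivatives are familiar; see for example [28]. We include a short derivation of the one we need. With $r=|\boldsymbol x|$, the free Wightman function is
$$G^>(t,r)=\frac T{8\pi r}\big[\coth\pi T(r-t+i\epsilon)+\coth\pi T(r+t-i\epsilon)\big],$$
and $G^<$ has the opposite sign of $\epsilon$. For $t>0$, the difference of their squares is supported at $s=r-t=0$. Near this point,
$$G^2=\frac1{64\pi^4r^2}\Big[\frac1{s^2}+\frac{2\pi T\coth2\pi Tr}s+O(1)\Big].$$
The time integral is therefore a residue. After the angular integration,
$$\Pi_R(P)=\frac1{8\pi^2k}\int_0^\infty\frac{dr}r\,\sin(kr)\,e^{iP^0r}\big[2\pi T\coth2\pi Tr-iP^0\big],\qquad\mathrm{Im}\,P^0>0.$$

The divergence at $r=0$ is independent of $T$. The $T=0$ integral is the usual vacuum bubble, which gives the first term of (5.3). Subtract it and set $y=4\pi Tr$. The remainder is
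$$\frac T{4\pi ik}\int_0^\infty\frac{dy}y\Big(\frac12-\frac1y+\frac1{e^y-1}\Big)\big(e^{-z_+y}-e^{-z_-y}\big).$$
Binet's formula [29] states that, for $\mathrm{Re}\,z>0$,
$$J(z)=\int_0^\infty\frac{dy}y\Big(\frac12-\frac1y+\frac1{e^y-1}\Big)e^{-zy}.$$
This proves (5.3). As checks, the thermal part tends to $T^2/(6P^2)$ at low temperature, as the operator product expansion requires, and the static bubble tends to the three-dimensional value $T/(8k)$ at high temperature.
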